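# Short proofs of the Amitsur–Levitzki bounds for free group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arvind, Chatterjee, Datta and Mukhopadhyay proved that, in characteristic zero, a nonzero element of the free group algebra with degree $d$ and $s$ terms is not an identity for invertible matrices of size $2d$, nor for those of size $O(\log s)$. We prove the first statement with one weighted permutation matrix per generator, and the second with one substitution and a short induction. Both proofs are self-contained, give smaller matrices, and work in every characteristic. A separate short argument gives the optimal size $\lfloor d/2\rfloor+1$.

## 1. Introduction

Let $\mathbb F$ be a field. A *letter* is one of $x_1^{\pm1},\dots,x_n^{\pm1}$, and $\bar a$ denotes the inverse of the letter $a$. An element of the free group algebra is a finite sum
$$f=\sum_w c_w\,w,\qquad c_w\in\mathbb F,$$
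over reduced words $w$. The *words of $f$* are those with $c_w\ne0$. Their number is the *sparsity* of $f$, and their greatest length is its *degree*.

Say that $f$ is *detected in size $k$* if $f(X)\ne0$ for some $X\in \mathrm{GL}_k(\mathbb F)^n$. Appending an identity block shows that $f$ is then detected in every larger size.

### Previous results

For polynomials without inverses, size $\lfloor d/2\rfloor+1$ is classical, and it is optimal by the Amitsur–Levitzki theorem [1]. Arvind, Joglekar, Mukhopadhyay and Raja [3] showed that size $O(\log s)$ suffices for polynomials of sparsity $s$.

With inverses, Klep, Vinnikov and Volčič [8, Theorem 4.6] obtained size $ds$ over $\mathbb C$. The best bounds I know of are those of Arvind, Chatterjee, Datta and Mukhopadhyay.

> **Theorem** [2, Theorems 1 and 3]. In characteristic zero, a nonzero $f$ of degree $d\ge1$ and sparsity $s$ is detected in size $2d$, and also in size $O(\log s)$.

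Their proof of the second bound gives size $4\lfloor\log_2s\rfloor+4$. I know of no later simplification of either proof.

### Results of this paper

Let $f\neq0$ have degree $d$.

**Theorem A.** *Over any field with at least three elements, $f$ is detected in size $d+1$.*

**Theorem B.** *Over any infinite field, if $f$ has at most $s$ words of length $d$, then $f$ is detected in size $2\lfloor\log_2 s\rfloor+2$.*

Together these imply the theorem above in full. Their proofs, in Sections 2 and 3, are independent of each other and use only elementary algebra.

The degree bound in [2] is proved with auxiliary generators and a $2d$-state automaton built from two families of block matrices. This encodes the top-degree part of $f$, up to correction factors, as a polynomial in $2nd$ commuting variables. Our proof looks only at one longest word and multiplies no block matrices.

The sparsity bound in [2] uses isolating index sets, a second automaton, and an analysis of walks with three kinds of backward edges. We remove the inverses first, after which none of this is needed.

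The last two sections are supplements. Section 4 proves the following sharp bound, which to my knowledge is new. Section 5 recovers the algorithms of [2].

**Theorem C.** *Over any infinite field, $f$ is detected in size $\lfloor d/2\rfloor+1$, by upper triangular matrices. For $n\ge d$, no smaller size works for all $f$ of degree $d$.*

### Sources of the ideas

Completing a path to permutations is the classical proof that free groups are residually finite; see [10]. We add weights in order to separate one word from all the others at once.

In Section 3, the projections are a form of the ping-pong argument. Giving a generator and its inverse independent variables through a $2\times2$ block is an idea from [2]. Leading coefficients of $2\times 2$ matrices were applied to Laurent identities in [5]. The new step is to do this once, with matrix variables, obtaining a general reduction to polynomials without inverses. The halving principle for such polynomials is from [3].

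Section 4 uses a Fox derivative [6] in Magnus's triangular matrix form.

## 2. Proof of Theorem A

Let $w=a_1\cdots a_d$ be a longest word of $f$. Draw the path
$$0\xrightarrow{\ a_1\ }1\xrightarrow{\ a_2\ }\cdots\xrightarrow{\ a_d\ }d,$$
where an edge labelled $a$ reads $\bar a$ when crossed backwards. Since $w$ is reduced, each letter can be read from each vertex in at most one way. So each $x_i$ defines a partial injection of $\{0,\dots,d\}$. Add edges labelled $x_i$ to complete it to a permutation.

Give the $j$th edge of the path weight $t_j\in\mathbb F^\times$ forwards and $t_j^{-1}$ backwards. Give the added edges weight $1$. Let $X_i$ be the weighted permutation matrix of $x_i$, acting on row vectors with basis $e_0,\dots,e_d$. For any word $u$, follow the walk from $0$ that reads $u$. Then
$$e_0\,u(X)=(\text{product of the weights on the walk})\cdot e_{\text{endpoint}}.$$
In particular, $e_0\,w(X)=t_1\cdots t_d\,e_d$.

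A walk from $0$ with at most $d$ steps that uses all $d$ edges of the path must be the path itself. Hence, for every other word $u$ of $f$, the vector $e_0\,u(X)$ is independent of some $t_j$.

Fix $\tau\in\mathbb F\setminus\{0,1\}$ and put $\Delta_j g=g|_{t_j=\tau}-g|_{t_j=1}$. The operator $\Delta_1\cdots\Delta_d$ kills every function that is independent of some $t_j$. Therefore
$$\Delta_1\cdots\Delta_d\,\big(e_0f(X)\big)=c_w(\tau-1)^d\,e_d\ne0 .$$
So $f(X)\ne0$ for some $t\in\{1,\tau\}^d$. ∎

Outside characteristic $2$ we may take $\tau=-1$, so signed permutation matrices suffice.

## 3. Proof of Theorem B

We may assume $d\ge1$.

### Step 1: remove the inverses

Choose $2n$ distinct scalars $\alpha_a$, one for each letter. Let $L_a\subset\mathbb F^2$ be the line spanned by $(1,\alpha_a)^{\mathsf T}$, and let $P_a$ be the projection onto $L_a$ along $L_{\bar a}$. Then
$$P_a^2=P_a,\qquad P_aP_{\bar a}=0,\qquad P_a+P_{\bar a}=I .$$

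The map $P_a$ sends every vector outside $L_{\bar a}$ to a nonzero vector of $L_a$. So if $w=a_1\cdots a_d$ is reduced, then $P_{a_1}\cdots P_{a_d}(0,1)^{\mathsf T}$ is a nonzero vector of $L_{a_1}$. Its first coordinate
$$\gamma_w=(P_{a_1}\cdots P_{a_d})_{12}$$
is therefore nonzero.

Take any $2n$ invertible $k\times k$ matrices $Y_a$, with no relation required between $Y_a$ and $Y_{\bar a}$. Writing $P\otimes Y$ for the block matrix $(P_{ij}Y)$, put
$$X_a=t\,P_a\otimes Y_a+t^{-1}P_{\bar a}\otimes Y_{\bar a}^{-1}. \tag{1}$$
Then $X_aX_{\bar a}=(P_a+P_{\bar a})\otimes I=I$, so we may substitute $X_a$ for $a$ in $f$.

The power $t^d$ arises only from words of length $d$, by choosing the first summand of (1) in every factor. Hence
$$\text{the coefficient of $t^d$ in the upper right block of $f(X)$ is }f^*(Y), \tag{2}$$
where
$$f^*=\sum_{w=a_1\cdots a_d}c_w\gamma_w\;y_{a_1}\cdots y_{a_d}.$$
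This is a nonzero homogeneous polynomial in $2n$ noncommuting variables $y_a$, with at most $s$ terms and no inverses.

Since $\mathbb F$ is infinite, $f^*(Y)\neq0$ implies $f(X)\ne0$ for some $t\in\mathbb F^\times$. The matrices $X_a$ have size $2k$, so it remains to prove the following claim.

### Step 2: halve the number of terms

**Claim.** *A nonzero homogeneous noncommutative polynomial $p$ with at most $s$ terms is nonzero at some tuple of invertible matrices of size at most $1+\log_2s$.*

We use induction on the degree. Constants need only size $1$. In positive degree, write $p=\sum_a y_a\,p_a$.

If only one $p_a$ is nonzero, the tuple $Y$ given by induction for $p_a$ also works for $p$, because $Y_a$ is invertible.

Otherwise some nonzero $p_b$ has at most $s/2$ terms. By induction there are invertible matrices $Y_a$ of size at most $\log_2s$, and a row vector $r$, with $r\,p_b(Y)\ne0$. Add one row and one column:
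$$Z_b=\begin{pmatrix}0&r\\0&Y_b\end{pmatrix},\qquad Z_a=\begin{pmatrix}0&0\\0&Y_a\end{pmatrix}\quad(a\ne b).$$
The upper right block of $p(Z)=\sum_aZ_a\,p_a(Z)$ is $r\,p_b(Y)\neq0$. So for all but finitely many $\lambda\in\mathbb F$, the matrices $Z_a+\lambda I$ are invertible and $p$ is nonzero at them. This proves the claim and Theorem B. ∎

## 4. The optimal size: proof of Theorem C

We use induction on $d$. If $d\le1$, distinct words of $f$ give distinct commutative Laurent monomials, so size $1$ suffices.

Let $d\ge2$ and choose a longest word $w$ of $f$. Replacing a generator by its inverse changes neither the degree nor the conclusion. Since $w$ is reduced, we may therefore assume that $w=x_ix_jv$, possibly with $i=j$.

Take commuting indeterminates $\lambda_1,\dots,\lambda_n$, invertible matrices $X_1,\dots,X_n$, and a row vector $r$. Put $Z_l=\operatorname{diag}(\lambda_l,X_l)$ for $l\ne j$, and
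$$Z_j=\begin{pmatrix}\lambda_j&r\\0&X_j\end{pmatrix},\qquad\text{so that}\qquad Z_j^{-1}=\begin{pmatrix}\lambda_j^{-1}&-\lambda_j^{-1}rX_j^{-1}\\0&X_j^{-1}\end{pmatrix}.$$
For a reduced word $u$, the upper right block of $u(Z)$ is
$$\sum_{u=p\,x_j\,q}p(\lambda)\;r\,q(X)\;-\sum_{u=p\,x_j^{-1}q}p(\lambda)\lambda_j^{-1}\;r\,X_j^{-1}q(X).$$
Here the sums run over the occurrences of $x_j$ and of $x_j^{-1}$ in $u$. So, in the upper right block of $f(Z)$, the coefficient of the Laurent monomial $\lambda_i$ is $r\,g(X)$, where
$$g=\sum_u c_u\Bigg(\sum_{\substack{u=p\,x_j\,q\\ p(\lambda)=\lambda_i}}q\;-\sum_{\substack{u=p\,x_j^{-1}q\\ p(\lambda)=\lambda_i\lambda_j}}x_j^{-1}q\Bigg).$$

In the first inner sum $|p|\ge1$, and in the second $|p|\ge2$. Thus $\deg g\le d-2$.

Now consider the coefficient of $v$ in $g$. The words $x_j^{-1}q$ in the second sum are reduced. None of them equals $v$, because $x_jv$ is reduced. In the first sum, $q=v$ forces $|p|=1$, hence $p=x_i$ and $u=w$. So the coefficient is $c_w\ne0$, and $g$ is nonzero of degree $d-2$.

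By induction there are invertible upper triangular $X_l$ of size $\lfloor d/2\rfloor$, and a row vector $r$, with $r\,g(X)\ne0$. Then $f(Z)\ne0$. Since $\mathbb F$ is infinite, this remains true for some values $\lambda_l\in\mathbb F^\times$. The matrices $Z_l$ are upper triangular of size $\lfloor d/2\rfloor+1$, as required.

For optimality, let $m=\lfloor d/2\rfloor\ge1$. The Amitsur–Levitzki theorem [1] says that
$$S_{2m}=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2m)},$$
summed over all permutations of $\{1,\dots,2m\}$, vanishes on $m\times m$ matrices. So does $S_{2m}x_1$, and one of these two polynomials has degree $d$. ∎

## 5. The algorithms

A black box for $f$ returns $f(X)$ when given a tuple $X$ of invertible matrices. We are given upper bounds $d$ and, where relevant, $s$ on the degree and sparsity. Running time counts field operations and queries.

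### Randomized identity testing

**Corollary D** (cf. [2, Corollaries 1 and 2]). *One can test whether $f=0$ in randomized time $\mathrm{poly}(n,d)$, and also in randomized time $\mathrm{poly}(n,\log d,\log s)$. Over a small finite field, queries are made over an extension field, as in [2].*

*Proof.* Take $k=d+1$ or $k=2\lfloor\log_2s\rfloor+2$, respectively. Let the $X_i$ be $k\times k$ matrices of indeterminates, and put $D=\prod_i\det X_i$. The entries of $D^{d+1}f(X)$ are polynomials divisible by $D$, of degree at most $N=(d+1)(nk+1)$. If $f\ne0$, one of them is nonzero, by Theorem A or B over the algebraic closure of $\mathbb F$.

The Schwartz–Zippel lemma [9, 11] says that a nonzero polynomial of degree at most $N$ vanishes with probability at most $N/|T|$ when its variables are drawn independently and uniformly from a finite set $T$. Take $|T|=2N$. With probability at least $1/2$, all the $X_i$ are invertible and $f(X)\ne0$. ∎

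The same argument shows that Theorem B holds over every finite field with more than $(d+1)(nk+1)$ elements, where $k=2\lfloor\log_2s\rfloor+2$. The condition in [2, Observation 1] that the characteristic exceed $2n$ is therefore unnecessary.

### Deterministic reconstruction

**Corollary E** (cf. [2, Theorem 2]). *In characteristic zero, $f$ can be reconstructed in deterministic time $\mathrm{poly}(n,d,s)$.*

*Proof.* It suffices to find the terms of length exactly $d\ge1$, if there are any. We then subtract them from later answers and decrease $d$. One last query gives the constant term.

Take the $\alpha_a$ of Section 3 to be $1,\dots,2n$. Given nonzero scalars $z_{a,j}$ for $1\le j\le d$, define invertible $d\times d$ matrices by $e_jY_a=z_{a,j}\,e_{j+1}$, with indices modulo $d$. The $(1,1)$ entry of $f^*(Y)$ is
$$h(z)=\sum_{w=a_1\cdots a_d}c_w\gamma_w\,z_{a_1,1}\cdots z_{a_d,d}.$$
Identity (2) holds whenever $\deg f\le d$. So we can evaluate $h$ by querying (1) at $t=1,\dots,2d+1$ and interpolating in $t$.

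What remains is standard sparse interpolation, in the manner of [4, 7, 11]. We include it for completeness. We find the prefixes of the words in $h$ one length at a time. At stage $\ell$, let $U$ be the set of one-letter extensions of the prefixes found at stage $\ell-1$, starting from the empty word. Thus $|U|\le 2ns$.

Index the first $2nd$ primes as $\pi_{a,j}$. Set $z_{a,j}=\pi_{a,j}^{\,\rho}$ for $j\le\ell$, and $z_{a,j}=\pi_{a,j}^{\,\sigma}$ for $j>\ell$. Then
$$h=\sum_{u\in U}A_u^{\rho}\,h_u(\sigma),\qquad h_u(\sigma)=\sum_{w=uv,\ |w|=d}c_w\gamma_w\,B_v^{\sigma},$$
where $A_u$ and $B_v$ are the corresponding products of primes. By unique factorization the $A_u$ are distinct, and so are the $B_v$.

Evaluate $h$ for $0\le\rho<|U|$ and $0\le\sigma<s$. Solving Vandermonde systems gives $h_u(0),\dots,h_u(s-1)$ for each $u\in U$. Since $h_u$ has at most $s$ terms, a second Vandermonde argument shows that these values all vanish exactly when $u$ is not a prefix of a word in $h$. At stage $\ell=d$ we obtain each word $w$ together with $c_w\gamma_w$, and we divide by $\gamma_w$. ∎
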